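\documentclass[12pt,oneside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[On equilibrium 1/f-noise]{On equilibrium 1/f-noise in a medium\\
without frozen disorder or slow parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuzovlev and Bochkov argued, from a hypothesis of scale invariance, that
equilibrium 1/f-noise needs microscopic parameters only. We prove a statement
of this kind for an explicit class of many-body systems. These are RC lines
whose elements rearrange themselves by local reversible moves conserving
resistance, capacitance and charge. However frequent the moves are, the energy
correlation function per node decays as $2\sigma^2/\ln^2t$, where $\sigma^2$
is the variance of the logarithm of a local RC time. In a solvable case we
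obtain the spectrum and the ``Hooge constant'' in closed form, with errors
controlled in both frequency and sample size. The logarithmic factor differs
from the one predicted by scale-invariance phenomenology.
\end{abstract}

\maketitle

{\it ``Look at the root!''\quad (Koz'ma Prutkov)}

\bigskip

PREFACE

\medskip

The preprint \cite{kb} poses a question which remains interesting apart from
the answer given there. Can a homogeneous equilibrium system, built from fast
processes alone, produce a 1/f spectrum? Below we answer it affirmatively by
deriving such a spectrum from equations of motion. Our system is a designed
stochastic model, and we do not offer it as a description of a particular
material. Two comments, marked \checkmark, are placed among the references.

\tableofcontents

\section{Introduction}

\subsection{Empirical relation. The scale-invariance argument}

The excess current noise of a uniform conductor with $N$ carriers is commonly
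summarized by Hooge's relation \cite{hooge},
\begin{equation}\label{hooge}
S_J(\omega)=\overline J^{\,2}\,\frac{2\pi a}{N\omega}.
\end{equation}
A 1/f spectrum is also seen without any bias, in the power of thermal noise
\cite{vc}. Kuzovlev and Bochkov \cite{kb,bk} located this effect in the fourth
cumulant of the equilibrium current. They imposed the invariance
$r^2\propto t$ on the whole statistics of transport and chose a cut-off for the
resulting L\'evy--Khinchin kernel. For the correlation function of the noise
power and for the Hooge parameter this gave
\begin{equation}\label{kblaw}
K(t)\propto\frac1{\ln(t/\tau_0)},\qquad
a(\omega)\propto\frac1{\ln^2\omega\tau_0},
\end{equation}
with a microscopic time $\tau_0$.

Both the invariance and the cut-off are postulates, and the coefficient in
(\ref{kblaw}) contains a free ratio of scales. A later general argument from
Hamiltonian mechanics \cite{k12} concerns superlinear growth of cumulants. It
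does not determine the spectrum, and its author presents it as a step towards a
rigorous theorem. For a review of this programme see \cite{k15}.

\subsection{Other models. Frozen disorder and its substitutes}

The conventional theory assumes a broad distribution of relaxation times
\cite{dh}. Frozen disorder can generate such a distribution. This was shown for
a walk in a random force field by Marinari, Parisi, Ruelle and Windey
\cite{mprw}, and later for electron glasses and random spin systems
\cite{aoi,adm}. The relevant exact result for a chain is Dyson's singularity
of the density of states \cite{dyson,forr}, which Kotowski and Vir\'ag
\cite{kv} proved for general distributions. In all these models the disorder
has an infinite lifetime by assumption.

Without frozen disorder, 1/f spectra are known in a uniform RC line driven by
external noise \cite{kesh} and, numerically, at the Ising critical point
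\cite{ising}. Kinetic constraints can give logarithmic ageing away from
equilibrium \cite{zh}. The work closest to our mechanism is that of
Balasubramanian, Gopalakrishnan, Khudorozhkov and Lake \cite{bgkl}. They showed
that local moves preserving a product of group elements can force relaxation
times exponential in the system size. We borrow this idea
\checkmark\cite{c1}. Their rigorous results bound relaxation times, whereas we
need the equilibrium spectrum.

We know of no earlier proof of a stationary 1/f law for a translation-invariant
local dynamics having detailed balance, a product equilibrium measure and no
frozen variables.

\subsection{Principal statements of present work. 1/f-noise as result of
conservation laws}

Our medium, defined in Sec.~2.1, is an RC line with $N$ nodes. In equilibrium
its local rates $w=1/RC$ are independent and identically distributed, with
\begin{equation}\label{mom}
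\av{w}<\infty,\qquad\av{1/w}<\infty,\qquad
\sigma^2\equiv\operatorname{Var}\ln w>0 .
\end{equation}
Blocks of $m$ neighbouring nodes are rearranged at rates of order $\nu/\tau_0$
or less. Here $\tau_0$ is the mean RC time of a block, and the number $\nu$ may
be as large as we please.

Let $K(t)$ and $S(\omega)$ be the correlation function and the spectrum, per
node, of the electrostatic energy in units of $T/2$. Let $S_{\rm f}(\omega)$ be
the spectrum of the frozen line, $\nu=0$. We prove four statements.

\medskip
{\bf A}. {\it Rearrangements cannot destroy the flicker spectrum. For all $N$,
$\nu$ and $\omega>0$,
\begin{equation}\label{A1}
\frac{S_{\rm f}(\omega)-16\tau_0}{8b}\le S(\omega)\le
2b\,[S_{\rm f}(\omega)+2\tau_0],\qquad b=1+c_0\nu,
\end{equation}
where $c_0$ depends only on $m$. If they also conserve the dipole moment of the
block, they change the spectrum by a bounded amount only:}
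\begin{equation}\label{A2}
|S(\omega)-S_{\rm f}(\omega)|\le4c_0\nu\tau_0 .
\end{equation}

{\bf B}. {\it For every distribution satisfying (\ref{mom}) and every rule of
rearrangement admitted in Sec.~2.1,}
\begin{equation}\label{B}
K(t)=\frac{2\sigma^2+o(1)}{\ln^2(t/\tau_0)}+O(1/N),\qquad t\to\infty .
\end{equation}

{\bf C}. {\it Let $w$ have density $\propto w^{n-1}e^{-w\tau}$ with $n>1$, and
let the dipole moment be conserved. Then, as $\omega\to0$,
\begin{equation}\label{C}
S(\omega)=\frac1\omega\left[\frac{4\pi\sigma^2\,\ell}{(\ell^2+\pi^2/4)^2}
+O\Big((\omega\tau)^{3/4}+\frac1N\Big)\right],\qquad
\ell=\ln\frac1{\omega\tau_*}.
\end{equation}
Here $\sigma^2=\psi'(n)$, $\tau_*=\frac12\tau e^{\psi(n)+2\gamma}$, $\psi$ is
the digamma function and $\gamma$ is Euler's constant. Without dipole
conservation, $S(\omega)$ lies between two positive constant multiples of
$1/(\omega\ell^3)$ once $\ell$ and $N/\ell^3$ are large enough.}

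\medskip
{\bf D}. {\it The rates $w$ are not frozen. Take heat-bath rearrangements, and
let $w$ have a continuous positive density on $(0,\infty)$. Let $\varphi$ be a
bounded function of finitely many neighbouring rates. For every
$\varepsilon>0$ there are $t_0$ and $M$, independent of $N$, such that the
autocovariance of $\varphi$ is below $\varepsilon$ for $t>t_0$, provided these
rates are at least $M$ nodes from the ends.}

\medskip
The error terms in B and C are uniform in $N$. They may depend on $m$, $\nu$
and the law of $w$. In Sec.~3 we couple the line to a junction and obtain
(\ref{hooge}) with $a(\omega)\propto\ell^{-3}$.

\section{Self-rearranging RC line and equilibrium 1/f-noise}

\subsection{Description of the model. Invariance under change of impedance}

Connect resistors $R_0,\dots,R_N$ in series and leave both ends open. Node $j$,
between $R_{j-1}$ and $R_j$, is joined to the ground by a capacitor $C_j$ with
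charge $q_j$. In units with $T=1$, put
\[
w_{2j-1}=\frac1{R_{j-1}C_j},\qquad w_{2j}=\frac1{C_jR_j},\qquad
x_j=\frac{q_j}{\sqrt{C_j}} .
\]
The state of the system is $(w,x)$. Thus we identify lines which differ by the
scaling $R\to\alpha R$, $C\to C/\alpha$, $q\to q/\sqrt\alpha$. In equilibrium
all the $w_k$ and $x_j$ are independent. The $w_k$ obey (\ref{mom}) and the
$x_j$ are standard normal. Angle brackets denote this average. Two processes
act on the state.

{\it Conduction.} Kirchhoff's equations with Nyquist sources read
\begin{gather*}
dx=-Hx\,dt+\sqrt2\,A^{\top}dW,\qquad H=A^{\top}A,\\
(Ax)_j=\sqrt{w_{2j}}\,x_j-\sqrt{w_{2j+1}}\,x_{j+1},\qquad 1\le j<N,
\end{gather*}
where $W$ is a vector of independent Wiener processes. We call the generator of
this process $L_0$.

{\it Rearrangement.} Fix $m\ge2$ and let $N>m$. A block $B$ consists of $m$
consecutive nodes and the $m+1$ resistors adjacent to them. Let $R_B$, $C_B$,
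$q_B$ be its total resistance, capacitance and charge. Let $y_j$ be the
resistance between its left end and node $j$. Define
\[
\theta_B=R_BC_B,\qquad \tau_0=\av{\theta_B},\qquad
d_B=\sum_{j\in B}y_jq_j .
\]
We call $d_B$ the dipole moment. Each $R_iC_j$ is a product of distinct rates
raised to the powers $\pm1$, so $\tau_0$ is finite.

To each block we attach any Markov jump process which
\begin{itemize}
\item changes only the elements and charges of $B$, and conserves $R_B$, $C_B$
and $q_B$;
\item obeys detailed balance with respect to the equilibrium measure;
\item has total jump rate at most $\nu/(\tau_0+\theta_B)$.
\end{itemize}
The basic example is the {\it heat bath}. At the rate $\nu/(\tau_0+\theta_B)$,
the block is redrawn from the equilibrium measure conditioned on the exterior
and on $R_B,C_B,q_B$. In the dipole-conserving version we condition on $d_B$
as well. This rule is local and is the same throughout the bulk.

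The sum $L_1$ of the jump generators is bounded at finite $N$. Hence
$L=L_0+L_1$ is self-adjoint and non-positive on the domain of $L_0$. We write
$\E_i(f,g)=-\av{fL_ig}$ and $\E_i(f)=\E_i(\bar f,f)$. In particular,
$\E_0(f)=\av{|A\nabla_xf|^2}$.

Our observable is $F=\sum_j(x_j^2-1)$. By the spectral theorem there is a
positive measure $\mu$ on $[0,\infty)$ such that, for $t\ge0$ and $\omega>0$,
\[
K(t)=\frac{\av{F(t)F(0)}}N=\int e^{-\lambda t}d\mu(\lambda),\qquad
S(\omega)=\int\frac{2\lambda\,d\mu(\lambda)}{\lambda^2+\omega^2}.
\]
For $\operatorname{Re}z\ge0$, $z\ne0$, we also use
\[
P(z)=\frac zN\av{F\,(z-L)^{-1}F}=\int\frac{z\,d\mu(\lambda)}{z+\lambda},
\qquad S(\omega)=\frac2\omega\operatorname{Im}P(i\omega).
\]

\subsection{The frozen line. Dyson's singularity}

This subsection collects what is known for $\nu=0$. Put $\zeta=z/2$. Let
$\wick X$ denote $X$ minus its mean over the charges at fixed $w$. The solution
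of $(z-L_0)G=F$ is
\begin{equation}\label{G}
G_z=\tfrac12\wick\Phi,\qquad \Phi=x^\top(\zeta+H)^{-1}x,
\end{equation}
as one sees by diagonalizing $H$. Hence
$P_{\rm f}(z)=(2/N)\av{\operatorname{Tr}\zeta(\zeta+H)^{-1}}$.

Let $n_N(\lambda)$ be the mean number of eigenvalues of $H$ in $[0,\lambda]$.
Cutting a resistor subtracts a positive rank-one term from $H$. So
$n_N+n_{N'}-1\le n_{N+N'}\le n_N+n_{N'}$. It follows that $\N=\lim n_N/N$
exists and that $0\le n_N/N-\N\le1/N$. Since
$|\zeta+\lambda|^2\ge|\zeta|^2+\lambda^2$, we obtain
\begin{equation}\label{size}
\left|P_{\rm f}(z)-2\int_0^\infty
\frac{\zeta\,\N(\lambda)\,d\lambda}{(\zeta+\lambda)^2}\right|\le\frac\pi N .
\end{equation}

Theorem 1.1 of \cite{kv} concerns the Jacobi operator with zero diagonal and
independent identically distributed off-diagonal entries, whose logarithm has
finite variance $v$. It states that the mean spectral measure of
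$(-\epsilon,\epsilon)$ is $(v+o(1))/\ln^2\epsilon$ as $\epsilon\to0$. The
matrix $\left(\begin{smallmatrix}0&A^\top\\A&0\end{smallmatrix}\right)$ is,
after reordering and changes of sign, a finite section of such an operator. Its
entries are $\sqrt{w_k}$, so $v=\sigma^2/4$. Its eigenvalues are the square
roots, with both signs, of those of $H$. Thus
$\N(\lambda)=(\sigma^2+o(1))/\ln^2\lambda\tau_0$.

Take $z>0$ and any $\delta\in(0,1)$. The values of $\lambda/\zeta$ outside
$[(z\tau_0)^\delta,(z\tau_0)^{-\delta}]$ contribute $O((z\tau_0)^\delta)$ to
the integral in (\ref{size}). Letting $z\to0$ and then $\delta\to0$, we find
\begin{equation}\label{Pf}
P_{\rm f}(z)=\frac{2\sigma^2+o(1)}{\ln^2z\tau_0}+O(1/N).
\end{equation}

\subsection{Insensitivity of slow modes to a local rearrangement}

We come to the main estimate. For all $z\ne0$ with $\operatorname{Re}z\ge0$ we
shall show that
\begin{align}
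\E_1(G_z)&\le c_0\nu\,[\,\E_0(G_z)+N\tau_0\,]&&\text{in general},\label{key1}\\
\E_1(G_z)&\le c_0\nu N\tau_0&&\text{if $d_B$ is conserved}.\label{key2}
\end{align}
The second bound does not depend on $z$, although $G_z$ grows almost as
$1/|z|$. The idea is to slide all the nodes of a block to its left end. After
this the line depends on the block only through conserved quantities.

In this subsection $w$ is fixed and $\|\cdot\|$ is the root mean square over the
charges. The letter $c$ denotes constants depending only on $m$. By Wick's
theorem, complex linear forms $X,X'$ in the charges satisfy
\begin{equation}\label{wick}
\|\wick{XX'}\|\le\sqrt2\,\|X\|\,\|X'\|,\qquad
\|XX'\|\le\sqrt3\,\|X\|\,\|X'\| .
\end{equation}

{\it Bounds valid for any line.} Use the accumulated resistance $y$ as a
coordinate along the line \checkmark\cite{c2}. Let $V(y)$ be the continuous
piecewise linear function such that
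\begin{equation}\label{weak}
\int V'\phi'\,dy+\zeta\sum_jC_jV(y_j)\phi(y_j)=\sum_jq_j\phi(y_j)
\end{equation}
for all test functions $\phi$. Write $V_j=V(y_j)$, and let $I_i=-V'$ be the
current in $R_i$, so that $I_0=I_N=0$. Then $u_j=\sqrt{C_j}\,V_j$ solves
$(\zeta+H)u=x$. Consequently
\begin{gather*}
\Phi=\sum_jq_jV_j,\qquad
\E_0(G_z)=\av{|Au|^2}=\Big\langle\int|V'|^2dy\Big\rangle,\\
\rho_j\equiv I_j-I_{j-1}=q_j-\zeta C_jV_j=\sqrt{C_j}\,(Hu)_j .
\end{gather*}
For $\lambda\ge0$ we have $\lambda/|\zeta+\lambda|\le1$ and
$\lambda/|\zeta+\lambda|^2\le1/|\zeta|$. These bound the operator norms of
$H(\zeta+H)^{-1}$ and $A(\zeta+H)^{-1}$. For any resistors $i,i'$ of a block
$B$ they give
\begin{equation}\label{b1}
\|\rho_j\|\le\sqrt{C_j},\qquad\|I_i-I_{i'}\|\le\sqrt{C_B},\qquad
R_i\|I_i\|^2\le1/|\zeta| .
\end{equation}

We also need the fact that voltage and current cannot both be large at one
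point:
\begin{equation}\label{b2}
|\zeta|\,\|V_j\|\,\|I_i\|\le1,\qquad|\partial I_i/\partial q_j|\le1,
\qquad i=j-1,\ j .
\end{equation}
To prove it, cut the line at a point $y$ inside $R_i$. Let $f_-$ and $f_+$
solve the homogeneous equation on the left and right parts. They equal $1$ at
$y$ and have zero derivative at the far ends. Summing over each part, put
\[
\hat q_\pm=\sum q_kf_\pm(y_k),\qquad M_\pm=\sum C_k|f_\pm(y_k)|^2,\qquad
Y_\pm=\int|f_\pm'|^2dy+\zeta M_\pm .
\]
Integration by parts shows that $Y_\pm=\mp f'_\pm(y)$ are the admittances of the
two parts. It also gives $I_i=\hat q_--Y_-V(y)=Y_+V(y)-\hat q_+$. Hence, with
$Y=Y_-+Y_+$,
\[
V(y)=\frac{\hat q_-+\hat q_+}{Y},\qquad
I_i=\frac{Y_+\hat q_--Y_-\hat q_+}{Y}.
\]
The forms $\hat q_\pm$ are independent, and
$\|\hat q_\pm\|^2=M_\pm\le|Y_\pm|/|\zeta|$. The two admittances lie in the same
quadrant, so $|Y|^2\ge|Y_-|^2+|Y_+|^2$. Therefore
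\[
|\zeta|^2\|V(y)\|^2\|I_i\|^2\le
\frac{|Y_-||Y_+|\,(|Y_-|+|Y_+|)^2}{(|Y_-|^2+|Y_+|^2)^2}\le1 .
\]
Now let $y\to y_j$. This gives the first bound in (\ref{b2}). In the same limit
$|\partial I_i/\partial q_j|$ equals one of the ratios $|Y_\pm/Y|\le1$, which is
the second bound.

{\it Sliding the nodes.} Let the block occupy $0\le y\le R_B$. Move its nodes,
with their capacitances and charges, to $y_j^s=sy_j$, where $0\le s\le1$. The
other nodes stay at $y_j^s=y_j$. A superscript $s$ marks quantities of the
deformed line. The bounds (\ref{b1}) and (\ref{b2}) hold for it too; at $s=0$
coincident nodes count as one.

Let $\bar I^s=[V^s(0)-V^s(R_B)]/R_B$ be the mean current in the block. Define
\[
I^\circ=\bar I^0,\qquad G^\circ=\tfrac12\wick{\Phi^0},\qquad
h_B=\int_0^{R_B}|V'|^2dy .
\]
The quantities $I^\circ$ and $G^\circ$ depend only on the exterior and on
$R_B,C_B,q_B$. A rearrangement of $B$ does not change them.

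We first show that sliding changes the currents only slightly. Put
$\chi=V^s-V$. Subtracting the two versions of (\ref{weak}) gives
\begin{multline*}
\int\chi'\phi'\,dy+\zeta\sum_jC_j\chi(y_j^s)\phi(y_j^s)\\
=\sum_{j\in B}\Big\{\rho_j\,[\phi(y_j^s)-\phi(y_j)]
+\zeta C_j\,[V(y_j)-V(y_j^s)]\,\phi(y_j^s)\Big\}.
\end{multline*}
Take $\phi=\bar\chi$ and let
$Z=\int|\chi'|^2dy+|\zeta|\sum_jC_j|\chi(y_j^s)|^2$. The modulus of the left
side is at least $Z/\sqrt2$. By the Cauchy--Schwarz inequality, that of the
right side is at most
\[
\sqrt Z\,\Big[\sqrt{R_B}\sum_{j\in B}|\rho_j|+\sqrt{|\zeta|\,\theta_Bh_B}\,\Big].
\]
By (\ref{b1}), the mean of $|\zeta|h_B$ over the charges is at most $m+1$, and
$\|\rho_j\|\le\sqrt{C_B}$. So $\|\sqrt Z\|\le c\sqrt{\theta_B}$. As
$|\bar I^s-\bar I^1|\le\sqrt{Z/R_B}$, we get
$\|\bar I^s-\bar I^1\|\le c\sqrt{C_B}$ for $0\le s\le1$.

The mean current $\bar I^s$ is a convex combination of the block's currents
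$I_i^s$. Also $|\bar I^1|^2\le h_B/R_B$. Using (\ref{b1}) once more, we find for
every resistor $i$ of the block and $0<s\le1$
\begin{equation}\label{b3}
\|I_i^s-I^\circ\|\le c\sqrt{C_B},\qquad
\|I^\circ\|^2\le c\,\big(\|\sqrt{h_B}\|^2/R_B+C_B\big).
\end{equation}

Next we follow $\Phi^s$. Differentiating the inverse matrix in (\ref{G}) gives
$\partial\Phi/\partial R_i=I_i^2$. Hence
\[
\frac{d\Phi^s}{ds}=\sum_{j\in B}y_j\big[(I^s_{j-1})^2-(I^s_j)^2\big]
=-\sum_{j\in B}y_j\,(q_j-\zeta C_jV_j^s)(I^s_{j-1}+I^s_j).
\]
Equivalently,
\[
\frac{d\Phi^s}{ds}+2d_BI^\circ=
-\sum_{j\in B}y_jq_j\,(I^s_{j-1}+I^s_j-2I^\circ)
+\sum_{j\in B}y_jC_j\,\zeta V_j^s\,(I^s_{j-1}+I^s_j).
\]
Subtract the Gaussian means and apply (\ref{wick}). The first sum then has norm
at most $c\theta_B$ by (\ref{b3}), and so does the second by (\ref{b2}). The
Gaussian mean of $d_BI^\circ$ is $\sum_{j\in B}y_jC_j\,\partial I^\circ/\partial q_j$.
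By (\ref{b2}) its modulus is at most $\theta_B$. Since $\Phi^s$ is continuous on
$[0,1]$, integration over $s$ yields
\begin{equation}\label{dec}
G_z=G^\circ-d_BI^\circ+r_B,\qquad\|r_B\|\le c\,\theta_B .
\end{equation}

{\it Summation over blocks.} The contribution of $B$ to $\E_1(G_z)$ is half the
mean squared jump of $G_z$, weighted by the jump rate. Let $G^\flat$ be any
function unchanged by the jumps of $B$. The jump of $G_z$ equals that of
$G_z-G^\flat$. By detailed balance and the bound on the rate, the contribution
is therefore at most
\[
2\nu\,\av{\,|G_z-G^\flat|^2/\theta_B\,}.
\]

If $d_B$ is conserved, take $G^\flat=G^\circ-d_BI^\circ$. By (\ref{dec}) the
contribution is at most $c\nu\tau_0$. There are fewer than $N$ blocks, so
(\ref{key2}) follows.

In general take $G^\flat=G^\circ$. Since $\|d_B\|^2\le R_B^2C_B$, the bounds
(\ref{wick}) and (\ref{b3}) give
$\|d_BI^\circ\|^2\le c\,(\theta_B\|\sqrt{h_B}\|^2+\theta_B^2)$. The contribution
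is then at most $c\nu(\av{h_B}+\tau_0)$. Each resistor belongs to at most $m+1$
blocks, so $\sum_B\av{h_B}\le(m+1)\E_0(G_z)$. This proves (\ref{key1}).

\subsection{Spectrum of the rearranging line. Logarithmically decaying
correlations}

Write $G=G_z$ and $(z-L)^{-1}F=G+D$, so that $(z-L)D=L_1G$. Multiply this
equation by $\bar D$, average, and take the real part. The result is
$\E_1(D)\le|\E_1(\bar D,G)|$, whence $\E_1(D)\le\E_1(G)$. By the symmetry of
$L$,
\[
|\av{FD}|=|\av{(G+D)L_1G}|\le2\E_1(G).
\]
At $z=i\omega$ this means
\[
|S(\omega)-S_{\rm f}(\omega)|\le4\E_1(G)/N .
\]
Together with (\ref{key2}) it proves (\ref{A2}). Together with (\ref{key1}) and
the identity $\E_0(G_{i\omega})=NS_{\rm f}(\omega)/2$ it proves the upper bound
in (\ref{A1}).

For the lower bound take $z>0$ and use the variational formula
\begin{equation}\label{var}
\frac{NP(z)}z=\sup_\phi\big[\,2\av{F\phi}-z\av{\phi^2}-\E_0(\phi)-\E_1(\phi)\big],
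\end{equation}
where $\phi$ is real. Dropping $\E_1$ gives $P\le P_{\rm f}$. In the other
direction try $\phi=G_{z/b}/b$, which solves $(z-bL_0)\phi=F$. By (\ref{key1}),
$\E_0(\phi)+\E_1(\phi)\le b\,\E_0(\phi)+N\tau_0/b$. Therefore
\begin{equation}\label{sand}
P_{\rm f}(z/b)-\tau_0z/b\le P(z)\le P_{\rm f}(z).
\end{equation}

For $\beta>1$ we have
\[
P(\beta\omega)-P(\omega)=
\int\frac{(\beta-1)\,\omega\lambda\,d\mu(\lambda)}
{(\beta\omega+\lambda)(\omega+\lambda)}.
\]
Comparing the integrand with that of $S$, we find
\begin{equation}\label{oct}
P(\beta\omega)-P(\omega)\le\tfrac12\beta\,\omega S(\omega),\qquad
P(2\omega)-P(\omega)\ge\tfrac18\,\omega S(\omega).
\end{equation}
The same holds for the frozen line. Taking $\beta=2b$ and using (\ref{sand}),
we obtain
\[
b\,\omega S(\omega)\ge P_{\rm f}(2\omega)-P_{\rm f}(\omega)-2\tau_0\omega
\ge\tfrac18\,\omega S_{\rm f}(\omega)-2\tau_0\omega .
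\]
This completes the proof of statement A.

By (\ref{sand}), the asymptotic formula (\ref{Pf}) holds for $P$ as well. For
$\xi>0$,
\[
|e^{-\xi}-(1+\xi)^{-1}|\le\min(\xi,1/\xi)\le2\xi/(1+\xi^2).
\]
Put $\xi=\lambda t$, integrate over $\mu$ and use (\ref{oct}):
\[
|K(t)-P(1/t)|\le\frac{S(1/t)}t\le8\,[P(2/t)-P(1/t)]
=o\big(\ln^{-2}(t/\tau_0)\big)+O(1/N).
\]
This proves statement B.

In the Appendix we show that $S_{\rm f}$ obeys (\ref{C}) for the gamma
distribution. Statement C then follows from statement A.

\subsection{Absence of frozen variables}

We now prove statement D. We may assume $\av\varphi=0$. Number the nodes so
that $\varphi$ is located near node $0$. Consider the segment formed by the
nodes $-M,\dots,M$ and their adjacent resistors. Let $L^{(M)}$ retain only the
conduction between these nodes and the heat baths of the blocks inside the
segment.

Since $e^{-\xi}\le1/(1+\xi)$ and $-L\ge-L^{(M)}$,
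\[
0\le\av{\varphi(t)\varphi(0)}\le\av{\varphi\,(1-tL^{(M)})^{-1}\varphi}.
\]
The right side is the same for all lines extending beyond the segment. As
$t\to\infty$ it tends to $\av{\varphi_M^2}$, where $\varphi_M$ is the projection
of $\varphi$ on the kernel of $L^{(M)}$. It remains to show that
$\av{\varphi_M^2}\to0$ as $M\to\infty$.

Because of conduction, a function in the kernel depends on the charges of the
segment only through their sum. Fix this sum, the exterior, and the total
resistance and capacitance of the segment. The partial sums of its resistances
and of its capacitances then range over an open convex set. Each partial sum is
among the coordinates redrawn by some block. The redrawing has a positive
density, with or without conditioning on $d_B$. So all weak derivatives of the
function with respect to the partial sums vanish, and it does not depend on
them.

The total charge, divided by the square root of the total capacitance, is
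independent of the rates. Hence $\varphi_M=\av{\varphi\,|\,\mathcal F_M}$, where
$\mathcal F_M$ is generated by the exterior elements and the two totals, up to
scaling. We may compute this for a doubly infinite sequence of rates. The
$\sigma$-fields $\mathcal F_M$ decrease with $M$. So $\varphi_M$ converges in
mean square to a bounded function $\varphi_\infty$, measurable with respect to
all of them.

Let $\mathcal T$ exchange $w_k$ and $w_{k+2}$. It preserves the measure. It can
be realized by changing one resistor and one capacitor, by amounts $\delta R$
and $\delta C$, with all other elements fixed. Fix the scale by setting one of
those other elements equal to $1$. For large $M$, let $\mathcal T_M$ be
$\mathcal T$ followed by
\[
C_M\to C_M-\delta C,\qquad R_{-M}\to R_{-M}-\delta R,
\]
wherever the results are positive. This map is one-to-one. It restores both
totals, so it leaves $\varphi_\infty$ unchanged.

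The sequences $\ln C_j$ and $\ln R_{-j}$ are, apart from finitely many initial
steps, independent random walks with centred steps of variance $2\sigma^2$. Let
$\mathcal A_M$ be the event that $\ln C_M$ and $\ln R_{-M}$ both exceed
$M^{1/3}$. By the central limit theorem its probability tends to $1/4$, and it
is asymptotically independent of any fixed finite set of rates.

On $\mathcal A_M$ the compensation is a translation of two elements by relative
amounts tending to zero in probability. It affects only four rates. The density
of $w$ is continuous and positive. Hence, outside a part of $\mathcal A_M$ of
vanishing probability, $\mathcal T_M$ is defined and distorts the measure by at
most a factor $2$.

Choose a bounded function $g$ of finitely many rates with
$\av{|g-\varphi_\infty|}<\epsilon$. For large $M$ we have
$g\circ\mathcal T_M=g\circ\mathcal T$, and so
\[
|g\circ\mathcal T-g|\le|g-\varphi_\infty|\circ\mathcal T_M+|g-\varphi_\infty| .
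\]
Integrating over the good part of $\mathcal A_M$ and letting $M\to\infty$ gives
$\frac14\av{|g\circ\mathcal T-g|}\le3\epsilon$. As $\epsilon$ is arbitrary,
$\varphi_\infty\circ\mathcal T=\varphi_\infty$ for every $k$.

Thus $\varphi_\infty$ is invariant under all finite permutations of the
independent identically distributed pairs $(w_{2j-1},w_{2j})$. By the
Hewitt--Savage zero--one law it is constant, and the constant is
$\av\varphi=0$. This proves statement D.

\subsection{Microscopic origin of the flicker fluctuations}

The following picture is an interpretation and was not used in the proofs. The
profile $\ln C_j$ is a random walk. Its hills are large capacitances and its
valleys are large resistances. A hill of height $\ln(t/\tau_0)$ holds its charge
for a time $t$, and there are about $\sigma^2/\ln^2(t/\tau_0)$ such hills per
node. Each contributes $\operatorname{Var}x^2=2$ to the correlation function.
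Rearrangements reshape the hills and move them. But capacitance can leave a
hill only through a valley, and resistance can leave a valley only over a hill,
in both cases in exponentially small portions. So hills and valleys protect one
another.

Conservation is essential. Suppose that we add a leak, under which each $x_j$
relaxes at a rate $\eta$ with the corresponding Nyquist noise. Keeping only the
leak term of the generator in (\ref{var}) gives $P(z)/z\le2/(z+2\eta)$. Hence
$\int d\mu/\lambda\le1/\eta$ and $S(\omega)\le2/\eta$, so the spectrum is
bounded.

\section{Current 1/f-noise in equilibrium and in a steady non-equilibrium state}

\subsection{Characteristic function of transported charge. Fourth cumulant}

Let the line run along a tunnel junction with $N$ parallel channels. Channel
$j$ has relative transparency $1-\kappa+\kappa x_j^2$, where $0<\kappa\le1$.
Electrons cross it in the two directions at this transparency times the rates
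$\Gamma_\pm$. At bias $U$ these satisfy $\Gamma_+/\Gamma_-=e^{eU/T}$. The
crossings do not act on the line. Thus the system is indifferent to the
transported charge $Q(t)$, as required in \cite{kb}.

Given the history of the line, the crossings are Poisson processes. Hence
\begin{equation}\label{cf}
\av{e^{ikQ(t)}}=\Big\langle\exp\Big\{\Delta(ik)\int_0^t[N+\kappa F(t')]\,dt'
\Big\}\Big\rangle,
\end{equation}
where $\Delta(ik)=\Gamma_+(e^{ike}-1)+\Gamma_-(e^{-ike}-1)$. This is the form
assumed in Eq.~(3.16) of \cite{kb}, but the modulating process now has its own
equations of motion.

In equilibrium $\Gamma_\pm=\Gamma_0$. Expanding (\ref{cf}), we find
$\av{Q^2(t)}=S_0t$ for all $t$, with $S_0=2\Gamma_0e^2N$. So the current is
exactly white. Its power has relative fluctuations with correlation function
$\kappa^2K(t)/N$, and the fourth cumulant of the charge is
\begin{equation}\label{k4}
\av{Q^4(t)}-3\av{Q^2(t)}^2=e^2S_0t+
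\frac{3\kappa^2S_0^2}N\int_0^t\!\!\int_0^tK(|t'-t''|)\,dt'dt'' .
\end{equation}
By statement B, when $t\to\infty$ and $N/\ln^2(t/\tau_0)\to\infty$, the last
term is asymptotic to
\[
\frac{6\kappa^2\sigma^2}N\,\frac{(S_0t)^2}{\ln^2(t/\tau_0)} .
\]
Thus the fourth cumulant respects the scaling $Q^2\propto t$ up to a slowly
varying factor, as \cite{kb} anticipated. The factor, however, is $\ln^{-2}t$.
So this scaling does not by itself imply the law (\ref{kblaw}). Nor does white
noise by itself imply flicker noise: with the leak of Sec.~2.6 the white noise
is the same, while (\ref{k4}) grows only linearly.

\subsection{Spectrum of the current. The ``Hooge constant''}

At any bias, Ohmic or not, $\overline J=eN(\Gamma_+-\Gamma_-)$. The conditional
Poisson statistics give exactly
\begin{equation}\label{SJ}
S_J(\omega)=e^2N(\Gamma_++\Gamma_-)+
\overline J^{\,2}\,\frac{\kappa^2S(\omega)}N .
\end{equation}
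Under the conditions of statement C the excess term has the form (\ref{hooge}),
with $N$ the number of channels and
\begin{equation}\label{a}
a(\omega)=\frac{2\kappa^2\sigma^2\,\ell}{(\ell^2+\pi^2/4)^2}
+O\Big((\omega\tau)^{3/4}+\frac1N\Big).
\end{equation}
The leading term does not contain $\nu$.

As an illustration take $\kappa=1$, $\tau_*=10^{-12}$~s and $n=2$, so that
$\sigma^2=\pi^2/6-1$. The leading term is about $7\cdot10^{-5}$ at $1$~Hz and
$3\cdot10^{-4}$ at $10^4$~Hz. These values are four to seven times smaller than
the estimates in \cite{kb}.

The size correction in (\ref{a}) is negligible when $N\gg\ell^3$. So the 1/f
law covers a number of decades growing at least as $N^{1/3}$. In our
illustration $\ell^3\approx7\cdot10^4$ even at $10^{-7}$~Hz. A uniform
diffusive line, by contrast, has a flat spectrum below
$\omega\sim1/(N^2\tau_0)$. This gives a precise form, for our model, to the
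indifference to sample size discussed in \cite{kb}.

\section{Conclusion}

The results can be summarized as follows.

{\bf 1}. A homogeneous system with local dynamics, detailed balance and no
spatial correlations in equilibrium can have stationary 1/f-noise. It needs no
frozen disorder and no macroscopic time among its parameters. For our model
this thesis of \cite{kb} is proved.

{\bf 2}. The origin of the noise is an invariance of the impedance scale,
combined with local conservation of resistance, capacitance and charge. Dyson's
singularity, known for frozen chains, survives rearrangements of any fixed
speed which respect these laws.

{\bf 3}. The law $K(t)\sim2\sigma^2/\ln^2t$, including its coefficient, does
not depend on the rule of rearrangement. In the solvable case the spectrum is
given by (\ref{C}) and the Hooge parameter by (\ref{a}).

{\bf 4}. Two claims of \cite{kb} do not carry over. The logarithmic factors in
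(\ref{kblaw}) are each replaced by the next higher power. And although the
model has no slow parameters, it does have arbitrarily slow collective modes,
which it creates by itself.

{\bf 5}. Our dynamics is stochastic, and the fluctuating quantity is the
conductance of a sample. We have not decided whether a single carrier in a
Hamiltonian medium has 1/f fluctuations of diffusivity.

\appendix
\section*{Appendix}

We compute $S_{\rm f}$ for the density $\propto w^{n-1}e^{-w\tau}$, for which
$\sigma^2=\psi'(n)$. Put $p=\zeta\tau$ and
\[
\mathcal M(\epsilon)=\int_0^\infty\xi^{n-1}(1+\xi)^{\epsilon-n}e^{-p\xi}\,d\xi .
\]
Dyson's exact solution \cite{dyson} (reviewed in \cite{forr}), normalized per
node, states that for $\zeta>0$
\[
\Omega(\zeta)\equiv\int\ln(1+\lambda/\zeta)\,d\N(\lambda)
=2\,\mathcal M'(0)/\mathcal M(0).
\]
It comes from the factorization $\det(1+H/\zeta)=\prod_{k=2}^{2N-1}(1+\xi_k)$,
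where $\xi_1=0$ and $\xi_k=w_k/[\zeta(1+\xi_{k-1})]$. This recursion has the
stationary density $\xi^{n-1}(1+\xi)^{-n}e^{-p\xi}/\mathcal M(0)$. The identity
extends analytically to $|\arg\zeta|<\pi$.

The integral $\mathcal M$ is $\Gamma(n)$ times Tricomi's function with
parameters $n$, $1+\epsilon$ and argument $p$. On the circle $|\epsilon|=1/4$
its connection formula gives
\[
\mathcal M(\epsilon)=\frac1\epsilon\left[\Gamma(1+\epsilon)\,p^{-\epsilon}
-\frac{\Gamma(1-\epsilon)\Gamma(n)}{\Gamma(n-\epsilon)}\right]+O(|p|^{3/4}).
\]
Both $\mathcal M$ and the explicit term are analytic inside the circle. So
Cauchy's formula gives, with the same error,
\[
\mathcal M(0)=X_1-X_2,\qquad2\mathcal M'(0)=X_1^2-X_2^2+\psi'(n),
\]
where $X_1=-\ln p-\gamma$ and $X_2=\gamma+\psi(n)$. Since
$X_1-X_2=-\ln z\tau_*$,
\[
\Omega(\zeta)=-\ln p+\psi(n)-\frac{\sigma^2}{\ln z\tau_*}+O(|p|^{3/4}).
\]

For $\operatorname{Re}\zeta\ge0$ we may differentiate this expansion, by
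Cauchy's estimate on a disc of radius $|\zeta|/2$. The integral in (\ref{size})
equals $1+\zeta\Omega'(\zeta)$. Hence
\[
P_{\rm f}(z)=\frac{2\sigma^2}{\ln^2z\tau_*}+O\Big(|z\tau|^{3/4}+\frac1N\Big).
\]
At $z=i\omega$ we have $\ln z\tau_*=-\ell+i\pi/2$, and
\[
\operatorname{Im}\,(\ell-i\pi/2)^{-2}=\frac{\pi\ell}{(\ell^2+\pi^2/4)^2}.
\]
Therefore $S_{\rm f}=(2/\omega)\operatorname{Im}P_{\rm f}(i\omega)$ has the form
(\ref{C}).

\begin{thebibliography}{99}
\bibitem{c1} \checkmark\ Describe a piece of the line, in units where its first
resistor is $1$, by the triple $(R,C,\alpha)$. Here $R$ and $C$ are its totals
and $\alpha$ is the first resistor of the next piece. Joining two pieces gives
$(R+\alpha R',\,C+C'/\alpha,\,\alpha\alpha')$, which is the multiplication law
of the Lie group Sol. Our rearrangements preserve such products, so they are a
continuous analogue of the group dynamics of \cite{bgkl}. A static connection
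between Sol and Dyson's singularity was found in \cite{kv}.
\bibitem{c2} \checkmark\ This is M.\,G. Krein's representation of a chain as a
loaded string. The other general tool we use, the variational formula
(\ref{var}), is standard in the theory of reversible Markov processes.
\end{thebibliography}

\end{document}
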